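\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Om}{\Omega}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoA}{Theorem A (\cite{PT})}
\numberwithin{equation}{section}

\begin{document}

\title[Overdetermined problems in cones]{Overdetermined problems in cones:\\ rigidity without convexity or without regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the partially overdetermined torsion problem in a cone of $\R^N$. Pacella and Tralli proved its rigidity when the cone is smooth and convex and the solution is in $W^{1,\infty}\cap W^{2,2}$. We remove both the convexity and the assumption on the solution for domains whose relative boundary is smooth up to the cone, provided that $N=3$ or that this boundary meets the cone at an elliptic point. In convex cones we prove rigidity with no smoothness of the cone or of the domain.
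Finally, for every $N\ge3$ we construct nonradial starshaped solutions which are $C^{1,\alpha}$ up to the cone, in cones close to a half-space whose first Neumann eigenvalue is larger than $N-1$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\omega$ be a domain of $S^{N-1}$, $N\geq2$, with nonempty boundary, and let $\Sigma=\{t\theta:\theta\in\omega,\ t>0\}$ be the cone with vertex $O$ over it. We call $\Sigma$ \emph{smooth} if $\omega$ is a $C^\infty$ domain. For a bounded domain $\Om\subset\Sigma$ we write
$$\Gamma=\de\Om\cap\Sigma,\qquad \Gamma_1=\de\Om\smallsetminus\overline\Gamma,\qquad \de\Gamma=\overline\Gamma\cap\de\Sigma .$$
Given $c>0$, we ask for which $\Om$ one can solve
\begin{equation}\label{P}
\begin{cases}
-\Delta u=1&\text{in }\Om,\\
u=0,\quad \de_\nu u=-c&\text{on }\Gamma,\\
\de_n u=0&\text{on }\Gamma_1\smallsetminus\{O\},
\end{cases}
\end{equation}
where $\nu$ and $n$ are the outer unit normals of $\Gamma$ and of $\de\Sigma$. This is the analogue in a cone of Serrin's problem \cite{Se}.

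Following \cite{PT}, we say that a domain $\Om$ in a smooth cone is \emph{sector-like} if $\Gamma$ is a smooth hypersurface with $\Om$ on one side, $\Gamma_1\ne\emptyset$, and $\de\Gamma$ is a smooth $(N-2)$-dimensional submanifold of $\de\Sigma\smallsetminus\{O\}$ with $\Gamma_1$ on exactly one side. We say that $\Gamma$ is \emph{smooth up to the boundary} if, in addition, $\overline\Gamma$ is a $C^\infty$ hypersurface with boundary $\de\Gamma$. Nothing is assumed on the contact angle. A \emph{solution} in a sector-like domain is a function $u\in H^1(\Om)\cap C^2(\Om)$ which is $C^1$ up to $\Gamma\cup\Gamma_1\smallsetminus\{O\}$ and satisfies \eqref{P}. Our starting point is the following result of Pacella and Tralli.

\begin{theoA}
Let $\Sigma$ be smooth and convex, and let $u\in W^{1,\infty}(\Om)\cap W^{2,2}(\Om)$ be a solution in a sector-like domain $\Om$. Then, for some $p\in\R^N$,
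\begin{equation}\label{quad}
u(x)=\frac{N^2c^2-|x-p|^2}{2N}\quad\text{in }\Om,
\end{equation}
and one of the following holds:
\begin{itemize}
\item[(i)] $p=O$ and $\Om=\Sigma\cap B_{Nc}(O)$;
\item[(ii)] $\Om$ is a half of $B_{Nc}(p)$ whose flat face lies in $\de\Sigma$.
\end{itemize}
\end{theoA}

They conjectured that the convexity of $\Sigma$ can be replaced by the starshapedness of $\Om$ with respect to $O$. More recently, Antonini, Pacella, Polvara and Provenzano \cite[Section 1]{APPP} conjectured that it can be replaced by $\lambda_1(\omega)\ge N-1$, where $\lambda_1$ is the first positive Neumann eigenvalue. We shall see that the answer to both questions depends on the smoothness of $\Gamma$ up to the boundary.

A point of $\de\Sigma\smallsetminus\{O\}$ is called \emph{elliptic} if $N-2$ principal curvatures of $\de\Sigma$ there are nonzero and have the same sign, positive or negative. The remaining curvature, in the radial direction, is always zero.

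\begin{theorem}\label{main}
Let $N\ge3$ and let $\Sigma$ be any smooth cone. Let $\Om$ be a sector-like domain, with $\Gamma$ smooth up to the boundary, in which \eqref{P} has a solution. If $N=3$, or if $\de\Gamma$ contains an elliptic point, then the conclusions of Theorem A hold.
\end{theorem}

Thus in $\R^3$, for such domains, both the convexity and the condition $u\in W^{1,\infty}\cap W^{2,2}$ can be deleted from Theorem A, and nothing has to be put in their place.

If $O\in\overline\Om$, then $\Om$ contains the part of $\Sigma$ near $O$, so every ray of $\de\Sigma$ meets $\de\Gamma$. Moreover, if $\de\omega$ lies in an open hemisphere, we find an elliptic point by touching it with a spherical cap. This gives the following.

\begin{corollary}
For sector-like domains with $\Gamma$ smooth up to the boundary, the conjecture of \cite{PT} is true in every smooth cone of $\R^3$. For $N\ge4$ it is true in every smooth cone which has an elliptic point, in particular whenever $\de\omega$ lies in an open hemisphere.
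\end{corollary}

In convex cones it is the smoothness that can be dispensed with. Let $\Om\subset\Sigma$ be any bounded domain. We call $u\in H^1(\Sigma)\cap C(\Sigma)$ a \emph{weak solution} of \eqref{P} if $u>0$ in $\Om$, $u=0$ in $\Sigma\smallsetminus\Om$, there is a finite measure $\mu\geq0$ concentrated on $\Gamma$ such that
\begin{equation}\label{weak}
\int_\Sigma\la Du,D\eta\ra=\int_\Om\eta-\int_\Gamma\eta\,d\mu\qquad\text{for all }\eta\in C_c^\infty(\R^N),
\end{equation}
and $|Du(x)|\to c$ as $x\in\Om$ tends to any point of $\Gamma$. Identity \eqref{weak} says that $-\Delta u=1$ in $\Om$ and that no flux crosses $\de\Sigma$. Solutions in sector-like domains are weak solutions (Lemma \ref{isweak}).

\begin{theorem}\label{convex}
Let $N\ge2$, let $\Sigma$ be any convex cone and let $\Om\subset\Sigma$ be any bounded domain in which \eqref{P} has a weak solution $u$. Then there is $p\in\overline\Sigma$ such that \eqref{quad} holds, $\Om=\Sigma\cap B_{Nc}(p)$, and $\Om\smallsetminus\{p\}$ is a union of radii of this ball. If $\Sigma$ is smooth and $\Gamma_1\neq\emptyset$, then {\rm(i)} or {\rm(ii)} holds.
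\end{theorem}

Convexity and smoothness up to the boundary cannot both be given up.

\begin{theorem}\label{counter}
Let $N\ge3$, $k\in\mathbb N$ and $\alpha\in(\frac12,1)$. There are smooth domains $\omega$, arbitrarily $C^k$-close to a hemisphere and with closure in an open hemisphere, such that $\lambda_1(\omega)>N-1$ and the following holds. For some nonconstant $\varphi\in C^{1,\alpha}(\overline\omega)$, the set
$$\Om=\{t\theta:\theta\in\omega,\ 0<t<e^{\varphi(\theta)}\}$$
is a sector-like domain, $\overline\Gamma$ meets $\de\Sigma$ orthogonally, and \eqref{P} with $c=1/N$ has a solution $u\in C^1(\overline\Om)\cap W^{2,2}(\Om)$.
\end{theorem}

These domains are strictly starshaped and satisfy neither (i) nor (ii). So if one only asks that $\Gamma$ and $\de\Gamma$ be smooth, as in \cite[Section 3]{IPW}, both conjectures on \eqref{P} fail in every dimension $N\geq3$. (The text of \cite{PT} also refers to smoothness up to the boundary, which our examples lack by Theorem \ref{main}.)

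One case is left open. We do not know whether Theorem \ref{main} holds when $N\ge4$, $\Sigma$ is not convex and $\de\Gamma$ has no elliptic point. For $N=2$ the sides of the cone are straight, and solutions in $W^{1,\infty}\cap W^{2,2}$ are covered by \cite[Proposition 3.1]{PT}.

We now compare these results with earlier work. Theorem A was extended to other operators and to space forms in \cite{CR}, and made quantitative in \cite{PPR}, for convex cones and under regularity assumptions on $u$. In \cite[Section 6]{PT} the regularity is derived from the hypothesis that the contact is orthogonal. In nonconvex cones, Iacopetti, Pacella and Weth \cite{IPW} found nonradial minimizers of the torsional energy when $\lambda_1(\omega)<N-1$ and $|\omega|<\frac12|S^{N-1}|$.

In the whole space, Serrin's theorem is known for nonsmooth domains with the pointwise boundary condition used here \cite{GL,Vo}, and with a distributional one \cite{FZ,DZ}. The last part of the proof of Theorem \ref{convex} is Weinberger's argument \cite{We}, as in those papers and in \cite{PT}. The main point is to bound $Du$ up to $\de\Sigma$. Bounds of this kind were obtained for minimizers of free boundary functionals in \cite{Ra,BJR}, but no minimality is available here.

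Theorem \ref{counter} is proved by bifurcation from a simple eigenvalue \cite{CrRa}, with the cone as parameter. Related constructions appear in \cite{PRS} for cylinders and in \cite{PPP} for the critical Sobolev equation in cones. We have to determine the direction of bifurcation, which we do by means of a Reilly-type identity \cite{Re}.

The proof of Theorem \ref{main} is of a different, local nature. Smoothness imposes infinitely many compatibility conditions along $\de\Gamma$. Near an elliptic point, the first of them forces $\de\Gamma$ to lie on a sphere centered at $O$. Each of the others says that the square of a Taylor coefficient, multiplied by the mean curvature of the cone, is zero. Hence $u$ is radial to infinite order, and unique continuation applies.

Section \ref{prel} contains preliminary lemmas. In Section \ref{edge} we prove regularity along $\de\Gamma$. Theorems \ref{main}, \ref{convex} and \ref{counter} are proved in Sections \ref{smooth}, \ref{conv} and \ref{bif}, respectively.

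\section{Preliminaries}\label{prel}

We write $r=|x|$, and $\nabla$, $\Delta_\omega$ for the gradient and the Laplacian on the sphere. Let $h(X,X')=\la D_Xn,X'\ra$ be the second fundamental form of $\de\Sigma$. Then $h(x,\cdot)=0$, and on $\de\omega$ the form $h$ restricts to the second fundamental form of $\de\omega$ in the sphere. Differentiating $\de_nu=0$ along $Du$ gives
\begin{equation}\label{wall}
\de_n|Du|^2=-2h(Du,Du)\quad\text{on }\Gamma_1\smallsetminus\{O\}.
\end{equation}
A smooth function is \emph{flat} on a set if all its derivatives, including that of order zero, vanish there.

\begin{lemma}\label{isweak}
A solution in a sector-like domain, extended by zero, is a weak solution with $\mu=c\,\mathcal H^{N-1}|_\Gamma$.
\end{lemma}
\begin{proof}
The set $E=\de\Gamma\cup\{O\}$ has zero capacity. So there are Lipschitz functions $0\le\eta_k\le1$ which vanish near $E$, tend to $1$ off $E$, and satisfy $\|D\eta_k\|_{L^2}\to0$. The divergence theorem gives \eqref{weak} for $\eta_k\eta$. Choosing $\eta=1$ on $\overline\Om$ shows that $\mu$ is finite, and we can let $k\to\infty$. The test functions $\eta_k\min(u^-,M)$ give $u\ge0$, and $u>0$ by the strong maximum principle.
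\end{proof}

Put $\Om^*=\overline\Om\smallsetminus\overline\Gamma$, which is relatively open in $\overline\Sigma$. We call $w\in H^1_{\rm loc}(\Om^*)$ a \emph{subsolution} if $\int_\Om\la Dw,D\eta\ra\le0$ for all Lipschitz $\eta\ge0$ with compact support in $\Om^*$. The next lemma is a version of Weinberger's argument which requires nothing of $\Gamma$.

\begin{lemma}\label{wein}
Suppose that $\de\Sigma$ is locally a Lipschitz graph near $\overline\Om$. Let $u$ be a weak solution which is Lipschitz in $\overline\Sigma$, and suppose that $P=|Du|^2+\frac2Nu$ is a subsolution. Then \eqref{quad} holds for some $p$, $\Om$ is a component of $\Sigma\cap B_{Nc}(p)$, and $\Om\smallsetminus\{p\}$ is a union of radii of this ball. If $\Sigma$ is smooth and $\Gamma_1\ne\emptyset$, then {\rm(i)} or {\rm(ii)} holds.
\end{lemma}
\begin{proof}
Define $T_\e$ by $T_\e(0)=T_\e'(0)=0$ and $T_\e''=\e^{-1}1_{(\e,2\e)}$, and put $\mu_\e=T_\e''(u)|Du|^2dx$. For bounded $w\in H^1_{\rm loc}(\Om^*)$, the test function $wT_\e'(u)$ gives
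\begin{equation}\label{green}
\int_\Om\la Dw,DT_\e(u)\ra=\int_\Om wT_\e'(u)-\int w\,d\mu_\e .
\end{equation}
Taking $w$ smooth and comparing with \eqref{weak}, we see that $\mu_\e\rightharpoonup\mu$.

Let $\chi_k(x)=a_k(x/r)\,b(kr)$, where $a_k\in C_c^\infty(\omega;[0,1])$ tends to $1$ pointwise, and $b$ is smooth, vanishes near $0$ and increases to $b=1$ on $[1,\infty)$. Since $\mu$ is concentrated on $\Gamma\subset\Sigma$,
\begin{equation}\label{tight}
\lim_{k\to\infty}\lim_{\e\to0}\int(1-\chi_k)\,d\mu_\e=0 .
\end{equation}
For fixed $k$, compactness shows that $|Du|\to c$ uniformly on $\{\e<u<2\e\}\cap\operatorname{supp}\chi_k$ as $\e\to0$.

First apply \eqref{green} to the bounded subsolution $w=(P-c^2)^+$. The last two observations give $\int w\,d\mu_\e\to0$. Hence $\int_\Om w\le0$, that is, $P\le c^2$.

Next let $w=\la x,Du\ra-2u$. It is the derivative at $t=1$ of the functions $t^{-2}u(tx)$, which solve the same Neumann problem as $u$ on compact subsets of $\Om^*$. By Caccioppoli's inequality for the difference quotients, $w\in H^1_{\rm loc}(\Om^*)$ and both $\pm w$ are subsolutions. Thus $\int_\Om w=\lim_\e\int\la x,Du\ra\,d\mu_\e$. For fixed $k$,
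$$\int\chi_k\la x,Du\ra\,d\mu_\e=c^2\int_\Om\chi_k\la x,DT_\e'(u)\ra+o(1)\longrightarrow-c^2\int_\Om\operatorname{div}(\chi_kx).$$
Since $\operatorname{div}(\chi_kx)\to N$ boundedly, \eqref{tight} gives $\int_\Om w=-Nc^2|\Om|$. On the other hand $\int_\Om w=-(N+2)\int_\Om u$, because $\la x,n\ra=0$ a.e.\ on $\de\Sigma$. Also $\int_\Om|Du|^2=\int_\Om u$ by \eqref{weak}. Therefore $\int_\Om P=c^2|\Om|$, and $P\equiv c^2$. As $\Delta P=2|D^2u+\frac1NI|^2$, we obtain \eqref{quad}.

Put $B=B_{Nc}(p)$. Then $\Om\subset B$ and $\de\Om\cap B\subset\de\Sigma$, so $\Om$ is a component of $\Sigma\cap B$. By \eqref{weak}, $\int_\Om\operatorname{div}(\eta\,(x-p))=0$ for all $\eta\in C_c^\infty(B)$. So $1_\Om$ is a.e.\ invariant in $B$ under dilations about $p$. Since $\Om$ is exactly the set of its density points in $B$, the set $\Om\smallsetminus\{p\}$ is a union of radii.

If $\Sigma$ is smooth and $\Gamma_1\neq\emptyset$, then $\Om\ne B$, so $p\in\de\Sigma$. Either $p=O$, which is (i), or $p$ is a smooth point of $\de\Sigma$, and blowing up at $p$ gives (ii).
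\end{proof}

\section{Regularity along $\de\Gamma$}\label{edge}

Solutions of mixed problems are in general singular where the boundary condition changes. The extra condition on $\Gamma$ excludes all such singularities.

\begin{proposition}\label{reg}
Let $\Om$ be sector-like, with $\Gamma$ smooth up to the boundary, and let $u$ be a solution. Then $u\in C^\infty(\overline\Om\smallsetminus\{O\})$, and along $\de\Gamma$
\begin{equation}\label{first}
\la\nu,n\ra=0,\qquad h(\nu,\nu)=0 .
\end{equation}
\end{proposition}
\begin{proof}
We only need to work in a small ball $B$ centered on $\de\Gamma$. Extend $\overline\Gamma$ to a smooth hypersurface in $B$. Solving the Cauchy problem formally and using Borel's lemma, we find $\tilde u\in C^\infty(B)$ such that, on this hypersurface, $\tilde u=0$, $\de_\nu\tilde u=-c$ and $\Delta\tilde u+1$ is flat. Put
$$z=(u-\tilde u)1_\Om,\qquad f=(\Delta\tilde u+1)1_\Om,\qquad g=-\de_n\tilde u|_{\de\Sigma}.$$
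Then $z\in H^1(\Sigma\cap B)$, and $f$ is smooth in $\overline\Sigma\cap B$ and flat on $\de\Gamma$. By Lemma \ref{isweak}, in the weak sense,
\begin{equation}\label{zeq}
-\Delta z=f\ \text{ in }\Sigma\cap B,\qquad \de_nz=g1_{\Gamma_1}\ \text{ on }\de\Sigma\cap B .
\end{equation}
Moreover $z=0$ on $\de\Sigma\smallsetminus\overline\Om$.

We claim that $g$ is flat on $\de\Gamma$. Suppose that it has finite order $j\ge0$ at $q\in\de\Gamma\cap B$, with leading homogeneous polynomial $g_j\ne0$. Let
$$M(\rho)=\rho^{-N/2}\|z\|_{L^2(\Sigma\cap B_\rho(q))}+\rho^{j+1}.$$
Since $M(\rho)\ge\rho^{j+1}$, there are $\rho_i\to0$ with $M(2\rho_i)\le2^{j+2}M(\rho_i)$. We may assume that $\rho_i^{j+1}/M(\rho_i)\to\ell\in[0,1]$.

The functions $z(q+\rho_i\,\cdot)/M(\rho_i)$ are bounded in $L^2$ in $B_2$. By \eqref{zeq} they are bounded in $H^1$ in $B_{3/2}$. After flattening $\de\Sigma$, a subsequence converges weakly in $H^1$ and strongly in $L^2$ to a harmonic function $Z$ in a half-ball $B_{3/2}^+$, with
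$$\|Z\|_{L^2(B_1^+)}+\ell=1 .$$
The tangent space of $\de\Gamma$ cuts the flat face in two. On one half $\de_nZ=\ell g_j$, and on the other $Z=\de_nZ=0$. The latter implies $Z\equiv0$, by reflection and analyticity. Then $\ell=1$ and $g_j=0$, a contradiction.

Hence $g1_{\Gamma_1}$ is smooth, and $z$ is smooth by the regularity theory of the Neumann problem. On $\de\Gamma$ we have $0=g=c\la\nu,n\ra$. So $n$ is tangent to $\overline\Gamma$, on which $|Du|=c$. Thus $\de_n|Du|^2=0$ on $\de\Gamma$, and \eqref{wall} gives $h(\nu,\nu)=0$.
\end{proof}

\section{Smooth domains in arbitrary cones}\label{smooth}

Let $\Om$ and $u$ be as in Proposition \ref{reg}, with $N\geq 3$, and let $q\in\de\Gamma$ be elliptic. We work near $q$.

There $h$ is semidefinite with kernel $\R x$, so \eqref{first} gives $\nu=\pm x/r$ along $\de\Gamma$. Consequently $r$ is a constant $R$ on $\de\Gamma$, and $\overline\Gamma$ is a smooth radial graph. Let
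$$U(r)=-\frac{r^2}{2N}+A_1r^{2-N}+A_2$$
be the radial solution of $-\Delta U=1$ with $U(R)=0$ and $U'(R)=\mp c$, the sign being such that $Du=DU$ on $\de\Gamma$. The function $w=u-U(r)$ is harmonic, $\de_nw=0$ on $\Gamma_1$, and $w$ and $Dw$ vanish on $\de\Gamma$.

We use Fermi coordinates $\theta=(y,y')$ on $\overline\omega$, where $y$ is the distance from $\de\omega$. In these coordinates
$$\Delta_\omega=\de_y^2+(K(y')+O(y))\,\de_y+\Delta_y',$$
where $\Delta'_y$ differentiates only in $y'$. Here $K=-\operatorname{tr}h$, which is nowhere zero. Let $\mathcal D$ be the vector space of formal power series $f$ in $y$, with coefficients smooth in $y'$, such that
$$\de_y\Delta_\omega^jf=0\quad\text{at }y=0\qquad\text{for all }j\ge0 .$$
It is invariant under $\Delta_\omega$. Set $\gamma_m=m/(2m+1)$.

\begin{lemma}\label{series}
If $m\geq0$, $f\in\mathcal D$ and $f=O(y^{2m})$, then for some $a=a(y')$
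$$f=ay^{2m}(1-\gamma_mKy)+O(y^{2m+2}).$$
\end{lemma}
\begin{proof}
For $m=0$ this is the condition $\de_yf=0$ at $y=0$. If $m\ge1$ and $f=ay^{2m}+by^{2m+1}+\cdots$, then
$$\Delta_\omega f=2m(2m-1)ay^{2m-2}+2m\big((2m+1)b+Ka\big)y^{2m-1}+O(y^{2m}).$$
By induction $(2m+1)b+Ka=-(2m-1)\gamma_{m-1}Ka=-(m-1)Ka$, so $b=-\gamma_mKa$.
\end{proof}

\begin{lemma}\label{flat}
The function $w$ is flat on $\de\Gamma$ near $q$.
\end{lemma}
\begin{proof}
Put $t=\log(r/R)$, $V(t)=U(Re^t)$ and $v=V'(0)$, so that $v^2=c^2R^2$. Write $\Gamma=\{t=\xi(\theta)\}$, where $\xi=O(y)$. We replace all functions by their Taylor series in $(t,y)$ and put $f_j=\de_t^jw|_{t=0}$, $f=f_0$. We have
\begin{equation}\label{harm}
w_{tt}+(N-2)w_t+\Delta_\omega w=0,\qquad w_y|_{y=0}=0 .
\end{equation}
Hence $\Delta_\omega^jw$ is a linear combination of $t$-derivatives of $w$, and all the $f_j$ belong to $\mathcal D$. Since $f$ and $f_1$ vanish at $y=0$, both are $O(y^2)$.

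Assume that $f=O(y^{2m})$ for some $m\ge1$. We show that $f_1=O(y^{2m})$ and $f=O(y^{2m+2})$. By induction $f$ and $f_1$ are then zero as formal series, and so are all the $f_j$, by \eqref{harm}.

The condition $u=0$ on $\Gamma$ reads
\begin{equation}\label{dir}
(v+f_1)\xi+f=O(\xi^2),
\end{equation}
so $\xi=O(y^{2m})$. From now on $\equiv$ denotes equality modulo $y^{4m}$. On $\Gamma$ we have
$$E:=u_t-v\equiv V''(0)\xi+f_1+\xi f_2,\qquad \nabla u\equiv\nabla f+\xi\nabla f_1 .$$
Since $\xi\nabla f_1=O(y^{2m+1})$, $f_y=O(y^{2m-1})$ and the $y'$-derivatives of $f$ are $O(y^{2m})$, it follows that $|\nabla u|^2\equiv f_y^2$. The condition $|Du|=c$ on $\Gamma$ is $u_t^2+|\nabla u|^2=v^2e^{2\xi}$, and it gives
\begin{equation}\label{bern}
2vE+E^2+f_y^2\equiv2v^2\xi .
\end{equation}
As $E=O(y^2)$ and $4m-2\ge2m$, we deduce that $E=O(y^{2m})$, and so $f_1=O(y^{2m})$. Therefore $E^2\equiv0$. Also $\xi\equiv-f/v$ by \eqref{dir}, and $\xi f_2\equiv f\Delta_\omega f/v$ by \eqref{harm}. Now \eqref{bern} becomes
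\begin{equation}\label{key}
f_y^2+2f\Delta_\omega f\equiv2\big(V''(0)-v\big)f-2vf_1 .
\end{equation}

The right-hand side belongs to $\mathcal D$. Let $a$ be the coefficient of $y^{2m}$ in $f$. Lemma \ref{series}, applied to $f$ and to $\Delta_\omega f$, gives
\begin{align*}
f_y^2&\equiv4m^2a^2y^{4m-2}(1-Ky),\\
2f\Delta_\omega f&\equiv4m(2m-1)a^2y^{4m-2}\big(1-(\gamma_m+\gamma_{m-1})Ky\big).
\end{align*}
We apply Lemma \ref{series} once more, to the right-hand side of \eqref{key} and with $2m-1$ in place of $m$. The result is
$$Ka^2\Big[m+(2m-1)(\gamma_m+\gamma_{m-1})-(3m-1)\gamma_{2m-1}\Big]=0 .$$
The bracket equals $(2m-1)\big(\gamma_m+\frac{m}{4m-1}\big)>0$. Hence $a=0$, and $f=O(y^{2m+2})$ by Lemma \ref{series}.
\end{proof}

We shall use the following strong unique continuation theorem (\cite{AKS}; see also \cite[Theorem 17.2.6]{Ho}). Let $(a^{ij})$ be real, Lipschitz and positive definite. If $\zeta\in H^2_{\rm loc}$ satisfies $|a^{ij}\de_{ij}\zeta|\le C(|\zeta|+|D\zeta|)$ and vanishes to infinite order at an interior point, then $\zeta=0$ near that point.

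\begin{lemma}\label{uc}
We have $u=U(r)$ in $\Om$.
\end{lemma}
\begin{proof}
Near $q$ write $u=U(\sigma)$ with $\sigma$ smooth and close to $R$, and put $\zeta=\sigma-r$. By Lemma \ref{flat}, $\zeta$ is flat on $\de\Gamma$. Both $\sigma$ and $r$ solve $U'(\sigma)\Delta\sigma+U''(\sigma)|D\sigma|^2=-1$, so
$$|\Delta\zeta|\le C(|\zeta|+|D\zeta|).$$
On $\Gamma_1$ we have $\de_n\sigma=\de_n\zeta=0$. On $\Gamma$ we have $\sigma=R$ and $|D\sigma|=1$. Hence the field $X=D\sigma-\frac12D\zeta=\frac12(D\sigma+Dr)$ satisfies $\la X,D\zeta\ra=0$ on $\Gamma$.

We modify the operator so that $X$ becomes conormal. Let
$$\mathcal A=I-\tfrac12(D\sigma\otimes D\zeta+D\zeta\otimes D\sigma)+\tfrac12\la D\sigma,D\zeta\ra\,D\sigma\otimes D\sigma .$$
Then $\mathcal AD\sigma=X$ on $\Gamma$ and $\mathcal An=n$ on $\Gamma_1$. Since $|\mathcal A-I|\le C|D\zeta|$ and $D^2\zeta$ is bounded, we still have
\begin{equation}\label{ineq}
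|\operatorname{tr}(\mathcal AD^2\zeta)|\le C(|\zeta|+|D\zeta|).
\end{equation}

Next we choose coordinates adapted to $\mathcal A$. Let $z_1=\pm(\sigma-R)$, with the sign that makes it positive in $\Om$, and let
$$(z_2,\dots,z_N)=\theta+z_1\beta(\theta),\qquad \beta=-\frac{\la X,D\theta\ra}{\la X,Dz_1\ra}\bigg|_\Gamma .$$
Here $\theta=(y,y')$, and $\beta$ is regarded as a function of $\theta$ through the radial graph $\Gamma$. It is flat at $y=0$, because $\la Dr,D\theta\ra=0$ and $X-Dr$ is flat on $\de\Gamma$. Therefore $z$ is a smooth coordinate system near $q$ in which $\Om=\{z_1>0,\,z_2>0\}$.

On $\Gamma=\{z_1=0\}$ we have $\la X,Dz_j\ra=0$ for $j\ne1$, by the choice of $\beta$. On $\Gamma_1=\{z_2=0\}$ we have $(Dz_2,\dots,Dz_N)=D\theta$, so $Dz_2$ is parallel to $n$ and orthogonal to all the other $Dz_j$. With $a^{ij}=\la\mathcal ADz_i,Dz_j\ra$ we conclude that, for $i=1,2$,
$$a^{ij}=0\quad(j\ne i),\qquad\de_{z_i}\zeta=0\qquad\text{on }\{z_i=0\}.$$
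For $i=1,2$ in turn, reflect across $\{z_i=0\}$, oddly the coefficients $a^{ij}=a^{ji}$ with $j\neq i$, and evenly the other coefficients and $\zeta$. We obtain Lipschitz coefficients and a $C^{1,1}$ function in a full neighborhood of the point $z(q)$. By \eqref{ineq} the unique continuation theorem applies. So $u=U(r)$ near $q$, and in all of $\Om$ by analyticity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $\de\Gamma$ contains an elliptic point. By Lemma \ref{uc}, $\Om$ is a component of $\{x\in\Sigma:U(r)>0\}$, so $\Om=\Sigma\cap\{R_1<r<R_2\}$. If $R_1>0$, then $U'^2+2U$ equals $c^2$ at both $R_1$ and $R_2$. This is impossible, since its derivative is $-2(N-1)U'^2/r$. So $R_1=0$. Then $A_1=0$ because $u\in H^1(\Om)$, and we get \eqref{quad} and (i).

Suppose now that $N=3$ and that $\de\Gamma$ has no elliptic point, which means that $h=0$ along $\de\Gamma$. Every ray through a point of $\Gamma_1\smallsetminus\{O\}$ meets $\de\Gamma$, so $h=0$ on $\Gamma_1\smallsetminus\{O\}$. If $O\in\overline\Om$, all of $\de\omega$ is geodesic, so $\Sigma$ is a half-space. Whether or not $O\in\overline\Om$, then, $\de\Sigma$ is smooth near $\overline\Om$, and $u\in C^\infty(\overline\Om)$ by Proposition \ref{reg}. We have $\Delta P\ge0$ in $\Om$, and $\de_nP=0$ on $\Gamma_1$ by \eqref{wall}. Lemmas \ref{isweak} and \ref{wein} finish the proof.
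\end{proof}

\section{Arbitrary domains in convex cones}\label{conv}

Let $\Sigma$ be convex, so that it is the epigraph of a Lipschitz function, and let $u$ be a weak solution. Put $d(x)=\dist(x,\de\Sigma)$ and $B_\rho^\Sigma(x)=B_\rho(x)\cap\Sigma$. Constants may depend on $\Sigma$, $\Om$ and $c$. We use three known facts. The first two reduce to the interior theory by flattening and reflection.

\begin{itemize}
\item[(a)] If $w\ge0$ is a weak subsolution of the Neumann problem for $-\Delta w=1$ in $B^\Sigma_\rho(x)$, then for every $s>0$ \cite[Theorem 4.1]{HL}
$$\sup_{B^\Sigma_{3\rho/4}(x)}w\le C_s\Big(\rho^{-N}\int_{B^\Sigma_\rho(x)}w^s\Big)^{1/s}+C_s\rho^2 .$$
This applies to $u$ in every ball, since $\mu\ge0$.
\item[(b)] The Neumann heat kernel $p_t$ of $\Sigma$ lies between two functions of the form $C_1t^{-N/2}\exp(-C_2|x-x'|^2/t)$ \cite{Ar}.
\item[(c)] If $u$ solves the Neumann problem for $-\Delta u=1$ in $B^\Sigma_\rho(x)$, then $|Du|^2\in H^1\cap L^\infty(B^\Sigma_{\rho/2}(x))$, and $\Delta|Du|^2\ge2/N$ there in the weak Neumann sense. This is the local Bochner inequality \cite[Theorem 3.5]{ZZ}, applied to the $RCD^*(0,N)$ space $\overline\Sigma$.
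\end{itemize}

\begin{proof}[Proof of Theorem \ref{convex}]
By (c), $P$ is a subsolution, and $\Sigma\cap B_{Nc}(p)$ is convex for every $p$. By Lemma \ref{wein} it is therefore enough to prove that $u$ is Lipschitz.

\smallskip\noindent{\it Step I.} We show that $|Du|\le C(1+u/d)$ in $\Om$.

Let $x\in\Om$ and $\rho=\dist(x,\Gamma)$. If $\rho\ge d(x)$, this is the interior gradient estimate. Otherwise $B_\rho(x)\subset\Om$ touches $\Gamma$ at a point $x_0\in\Sigma$. By Harnack's inequality and Hopf's barrier,
$$u\Big(x_0+t\,\frac{x-x_0}{\rho}\Big)\ge\big(C^{-1}u(x)-C\rho^2\big)\frac t\rho\qquad\text{for }0<t<\rho/2 .$$
The left-hand side is at most $(c+o(1))t$ as $t\to0$. So $u(x)\le C\rho$, and the interior estimate gives $|Du(x)|\le C$.

\smallskip\noindent{\it Step II.} For $x_0\in\Gamma$ and $\delta=d(x_0)$ we show that
\begin{equation}\label{carl}
u\le C\delta\ \text{ in }B^\Sigma_{15\delta}(x_0),\qquad\mu(B_{10\delta}(x_0))\le C\delta^{N-1}.
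\end{equation}
By Step I, $u$ is locally Lipschitz in $\Sigma$ and $|D\log(u+d)|\le C/d$. Integrate this on the segment from $x_0$ to $x\in B^\Sigma_{20\delta}(x_0)$. Since $d$ is concave, we get
$$u(x)\le C\delta\,(\delta/d(x))^\kappa$$
for a constant $\kappa>0$. The mean of $(\delta/d)^{1/2}$ over $B^\Sigma_{20\delta}(x_0)$ is bounded, so (a) with $s=1/(2\kappa)$ gives the first bound in \eqref{carl}. The second follows from Caccioppoli's inequality and from \eqref{weak} with a cutoff function.

\smallskip\noindent{\it Step III.} We show that $\mu(B_\rho(x_0))\le C\rho^{N-1}$ for all $x_0\in\Gamma$ and $\rho>0$.

If $\rho\le d(x_0)/2$, then $|Du|\le C$ in $B_{3\rho/2}(x_0)$ by Steps I and II, and we use \eqref{weak} with a cutoff function.

If $\rho>d(x_0)/2$, then $d\le3\rho$ in $B^\Sigma_\rho(x_0)$. By Vitali's lemma there are points $x_i\in\Gamma\cap B_\rho(x_0)$ such that, with $\delta_i=d(x_i)$, the balls $B_{2\delta_i}(x_i)$ are disjoint and the balls $B_{10\delta_i}(x_i)$ cover $\Gamma\cap B_\rho(x_0)$. Each $B_{2\delta_i}(x_i)$ lies in $B_{7\rho}(x_0)$ and contains a piece of $\de\Sigma$ of area at least $C^{-1}\delta_i^{N-1}$. Since $\mu$ is concentrated on $\Gamma$, \eqref{carl} gives
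$$\mu(B_\rho(x_0))\le C\sum_i\delta_i^{N-1}\le C\,\mathcal H^{N-1}(\de\Sigma\cap B_{7\rho}(x_0))\le C\rho^{N-1}.$$

\smallskip\noindent{\it Step IV.} Let $x_0\in\Gamma$ and $m(t)=\int_\Sigma p_t(x_0,\cdot)\,u$. Then $m(0^+)=u(x_0)=0$. By density, \eqref{weak} holds for the continuous $H^1$ function $p_t(x_0,\cdot)$. With (b) and Step III this gives
$$m'(t)\le\int p_t(x_0,\cdot)\,d\mu\le Ct^{-1/2}.$$
So $m(\rho^2)\le C\rho$, and by (b) the mean of $u$ over $B^\Sigma_\rho(x_0)$ is at most $C\rho$. By (a), $u\le C\dist(\cdot,\Gamma)$ in $\Om$.

Finally let $x\in\Om$ and $\rho=\dist(x,\Gamma)$. In $B^\Sigma_\rho(x)$ the function $u$ solves the Neumann problem and is at most $C\rho$. By Caccioppoli's inequality the mean of $|Du|^2$ over $B^\Sigma_{\rho/2}(x)$ is bounded. Then (c) and (a) give $|Du(x)|\le C$.
\end{proof}

\section{Nonradial starshaped domains}\label{bif}

We first choose the cones. For a Neumann eigenfunction $Y$ on $\omega$ with eigenvalue $\lambda$, put
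$$Q=|\nabla Y|^2+\frac{\lambda}{N-1}Y^2 .$$

\begin{lemma}\label{cones}
Let $N\geq3$. Arbitrarily $C^k$-close to a hemisphere, there is a smooth family of smooth domains $\omega_s$, for $s$ near some $s_*$, with closures in an open hemisphere and with the following properties. The eigenvalue $\lambda_1(\omega_s)$ is simple, it equals $N-1$ for $s=s_*$, and it is larger for $s>s_*$. For $s=s_*$ its eigenfunction satisfies $\int YQ\ne0$.
\end{lemma}
\begin{proof}
Let $S$ be the traceless Hessian of $Y$. Bochner's formula and the analogue of \eqref{wall} give
\begin{equation}\label{boch}
\tfrac12\Delta_\omega Q=|S|^2-\tfrac{N-2}{N-1}(\lambda-N+1)|\nabla Y|^2,\qquad\tfrac12\de_nQ=-h(\nabla Y,\nabla Y).
\end{equation}
Write $x=(x',x_N)$. For $s\in[0,1]$ and small $\tau>0$ consider the cone $\{x_N>\tau g_s(x')\}$, where
$$g_s(x')=|x'|\big(s+(1-t)^2(1+t)\big),\qquad t=x_1/|x'| .$$
Let $\omega_s$ be its section with the sphere. Its closure lies in $\{x_N>0\}$ when $s>0$. The group $O(N-2)$, acting on $(x_2,\dots,x_{N-1})$, preserves $\omega_s$.

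On the hemisphere, the first positive Neumann eigenvalue is $N-1$, with eigenfunctions $x_1,\dots,x_{N-1}$. Identify $\overline{\omega_s}$ with the closed hemisphere by equivariant diffeomorphisms $\mathrm{id}+O(\tau)$. There are exactly $N-1$ eigenvalues near $N-1$, and the span of their eigenfunctions is $O(\tau)$-close in $C^2$ to that of $x_1,\dots,x_{N-1}$. Its invariant elements form a line, spanned by an eigenfunction $Y=x_1+O(\tau)$ whose eigenvalue $\lambda(s)$ is continuous in $s$. The eigenfunctions orthogonal to this line are multiples of $\la e,x'\ra+O(\tau)$, with $|e|=1$ and $e\perp e_1$. All estimates are uniform in $s$.

For an eigenfunction $\la e,x'\ra+O(\tau)$ we have $S=O(\tau)$. Since $h=\tau D^2g_s+O(\tau^2)$ and $D^2g_s\,x'=0$, we also have $h(\nabla Y,\nabla Y)=\tau\de_{ee}g_s+O(\tau^2)$ on the boundary. Denote by $[\,\cdot\,]$ the mean over $S^{N-2}=\{|x'|=1\}$. Integrating \eqref{boch} gives
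$$\lambda-(N-1)=C_N\tau\,[\de_{ee}g_s]+O(\tau^2),\qquad C_N>0 .$$
On $S^{N-2}$ we have $\de_{11}g_s=(1-t^2)(s-1+6t+3t^2-8t^3)$. Using the moments
$$[t^2]=\tfrac1{N-1},\qquad[t^4]=\tfrac3{N^2-1},\qquad[t^6]=\tfrac{15}{(N^2-1)(N+3)},$$
we find
$$[\de_{11}g_s]=\tfrac{N-2}{N-1}\big(s-\tfrac{N-2}{N+1}\big),\qquad[t\,\de_{11}g_s]=\tfrac{6(N-2)}{(N+1)(N+3)} .$$
In the same way, $[\de_{ee}g_s]=\frac{N-2}{N-1}\big(s+\frac{N+2}{N+1}\big)$ for unit vectors $e\perp e_1$.

Fix $\tau$ small. Then $\lambda(0)<N-1<\lambda(1)$, while all the other positive eigenvalues exceed $N-1$. Let $s_*$ be the largest $s$ with $\lambda(s)=N-1$. For $s=s_*$, Green's identity and \eqref{boch} give
$$(N-1)\int_\omega YQ=-2\int_\omega Y|S|^2-2\int_{\de\omega}Y\,h(\nabla Y,\nabla Y)=-2\tau\int_{S^{N-2}}t\,\de_{11}g_s+O(\tau^2),$$
which is not zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
\noindent{\it Step I: the equation.}
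Identify $\overline{\omega_s}$ with $\overline{\omega_{s_*}}$ by diffeomorphisms which depend smoothly on $s$ and, near the boundary, preserve the distance $y$ and the normal geodesics. Let $\hat\omega$ be the double of $\overline{\omega_{s_*}}$, with the signed distance $y$ as a collar coordinate. The round metrics double to even Lipschitz metrics $\mathfrak g_s$ on $\hat\omega$, depending smoothly on $s$. Let $C^{j,\alpha}_e$ denote the even functions in $C^{j,\alpha}(\hat\omega)$.

For an even metric $\mathfrak g$ of class $C^{0,\alpha}$ and a small $\varphi\in C^{1,\alpha}_e$, consider the cone over $\hat\omega$ with metric $dr^2+r^2\mathfrak g$. Let $u$ be the $H^1$ solution of $-\Delta u=1$ in $\{r<e^\varphi\}$ which vanishes on $\{r=e^\varphi\}$. It is even, so on each half it satisfies the Neumann condition. By \cite[Corollary 8.36]{GT} it is $C^{1,\alpha}$ up to $\{r=e^\varphi\}$. Define
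$$F(\mathfrak g,\varphi)=N^2|Du|^2\big|_{r=e^\varphi}-1\in C^{0,\alpha}_e .$$

The map $F$ is smooth. Indeed, pull the problem back to $\{r<1\}$ by $(r,\theta)\mapsto(re^{\chi(r)\varphi(\theta)},\theta)$, where $\chi=0$ for $r<\frac12$ and $\chi=1$ near $1$. We get a divergence form equation whose coefficients depend smoothly on $(\mathfrak g,\varphi)$, both in $L^\infty$ and in $C^{0,\alpha}(\{r\ge\frac14\})$. Its solution is therefore smooth in the parameters with values in $H^1$. Differentiating the equation and applying the $C^{1,\alpha}$ estimate on successively smaller shells, we see that it is also smooth with values in $C^{1,\alpha}(\{r\ge\frac34\})$.

\smallskip\noindent{\it Step II: derivatives at $\varphi=0$.}
Write $u=\frac1{2N}(1-r^2+2w)$. Then $w$ is harmonic, $w=\frac12(e^{2\varphi}-1)$ on $\{r=e^\varphi\}$, and $F=e^{2\varphi}-1-2rw_r+|Dw|^2$ there. Hence $F(\mathfrak g,0)=0$ and
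$$L_s:=D_\varphi F(\mathfrak g_s,0)=2(I-\Lambda_s),$$
where $\Lambda_s$ is the Dirichlet-to-Neumann map of $\{r<1\}$. It is symmetric in $L^2(\mathfrak g_s)$. It multiplies a Neumann eigenfunction with eigenvalue $\lambda$ by the root $\beta\ge0$ of $\beta(\beta+N-2)=\lambda$.

Let $Y_s$ be the normalized eigenfunction of $\lambda_1(\omega_s)$, chosen smoothly in $s$, and let $\beta_s$ be the corresponding root. Then $\beta_{s_*}=1$ and $\beta_s>1$ for $s>s_*$. By the $C^{1,\alpha}$ theory of conormal problems \cite{Li}, $I+\Lambda_s:C^{1,\alpha}_e\to C^{0,\alpha}_e$ is an isomorphism. So $L_{s_*}$ is Fredholm of index zero, with kernel spanned by $Y=Y_{s_*}$ and range $Y^\perp$.

For $s=s_*$ the function $rY$ is harmonic. Thus $u=\frac1{2N}(1-r^2+2\e rY)$ is the solution associated with $\varphi=\operatorname{arcsinh}(\e Y)=\e Y+O(\e^3)$. On its zero set
$$N^2|Du|^2=(r-\e Y)^2+\e^2|\nabla Y|^2=1+\e^2Q .$$
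It follows that $D^2_\varphi F(\mathfrak g_{s_*},0)[Y,Y]=2Q$.

\smallskip\noindent{\it Step III: bifurcation.}
By the implicit function theorem, for $(s,\e)$ near $(s_*,0)$ there are unique small $\psi(s,\e)\in C^{1,\alpha}_e$ and $G(s,\e)\in\R$, smooth in $(s,\e)$, such that
$$F(\mathfrak g_s,\e Y_s+\psi)=G\,Y_s,\qquad\psi\perp Y_s\ \text{ in }L^2(\mathfrak g_s).$$
At $\e=0$ we have $\psi=\de_\e\psi=0$, $G=0$ and $\de_\e G=2(1-\beta_s)$. Differentiating twice and pairing with $Y$ gives $\de_\e^2G(s_*,0)=2\int YQ$. Therefore
$$G(s,\e)=\e\big(2(1-\beta_s)+\e\,m(s,\e)\big),$$
with $m$ continuous and $m(s_*,0)\ne0$ by Lemma \ref{cones}.

By the intermediate value theorem, for every $s>s_*$ close to $s_*$ there is a zero $\e\ne0$ of $G(s,\cdot)$, and $\e\to0$ as $s\to s_*$. Fix such a pair, and put $\omega=\omega_s$ and $\varphi=\e Y_s+\psi$. Then $F(\mathfrak g_s,\varphi)=0$, and $\varphi$ is nonconstant because $Y_s$ is orthogonal to $\psi$ and to the constants. Since $\varphi$ is even and $C^1$, we have $\de_n\varphi=0$ on $\de\omega$, so the contact is orthogonal.

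\smallskip\noindent{\it Step IV: $\Gamma$ and $\de\Gamma$ are smooth.}
We use the parameter trick of Angenent \cite{An}. Let $\Pi$ be the $L^2(\mathfrak g_{s_*})$ projection onto $\R Y$. As $L_{s_*}+\Pi$ is invertible, near $(\mathfrak g_{s_*},0)$ the equation $F(\mathfrak g,\varphi)+\Pi\varphi=f$ is equivalent to $\varphi=\Theta(\mathfrak g,f)$ with $\Theta$ smooth. We take $s$ so close to $s_*$ that this applies to our solution.

Let $\Phi_a$, $a\in\R^j$, be a smooth family of diffeomorphisms of $\overline\omega$, with $\Phi_0=\mathrm{id}$, of the form $(y,y')\mapsto(y,\Phi_a'(y'))$ near the boundary. By invariance $F(\Phi_a^*\mathfrak g_s,\varphi\circ\Phi_a)=0$, so for small $a$
$$\varphi\circ\Phi_a=\Theta\big(\Phi_a^*\mathfrak g_s,\Pi(\varphi\circ\Phi_a)\big).$$
The right-hand side is smooth in $a$, as one sees by changing variables in the integral that defines $\Pi$. Choose families which act by coordinate translations near a given point of $\omega$, or along $\de\omega$ near a given boundary point. We obtain $\varphi\in C^\infty(\omega)$ and $\varphi|_{\de\omega}\in C^\infty(\de\omega)$. Thus $\Om$ is sector-like, and $u$ is a solution of \eqref{P} with $c=1/N$.

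\smallskip\noindent{\it Step V: regularity of $u$.}
Near $O$, expand the harmonic function $w$ in Neumann eigenfunctions. All nonconstant terms are homogeneous of degree at least $\beta_s>1$. Scaled Schauder estimates give $|Dw|\le Cr^{\beta_s-1}$ and $|D^2w|\le Cr^{\beta_s-2}$. So $u\in C^1(\overline\Om)$, and $D^2u\in L^2$ near $O$.

Let $x\in\Om$ be at a small distance $\rho$ from $\Gamma$, and subtract from $u$ its first order Taylor polynomial at $x$. The difference is $O(\rho^{1+\alpha})$ in $\Sigma\cap B_{\rho/2}(x)$. Its Neumann datum $-\la Du(x),n\ra$ on $\de\Sigma\cap B_{\rho/2}(x)$ is $O(\rho^\alpha)$ and has bounded derivatives. Schauder estimates give $|D^2u(x)|\le C\rho^{\alpha-1}$, which is square integrable because $\alpha>\frac12$. Hence $u\in W^{2,2}(\Om)$.
\end{proof}

\end{document}
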